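# Exact Size of an Optimal Piecewise Linear Index on Random Keys

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ independent keys drawn from a density, and a learned index that predicts every rank to within $\varepsilon$ using as few line segments as possible. We prove that, for every fixed $\varepsilon$ and every density, the number of keys per segment converges almost surely to a limit $\ell(\varepsilon)$ that does not depend on the density. We find this limit exactly, as one integral of elementary functions, and show that
$$\ell(\varepsilon)=\Big(\frac{40\zeta(3)}{\pi^2}-\frac43\Big)\Big(\varepsilon+\frac23\Big)^2+\frac{\pi^2-3}{54}+O(1/\varepsilon).$$
For smooth, positive, nonconstant densities on a compact interval, the distribution-free law persists precisely while $\varepsilon=o(n^{1/3})$. We also determine the size of the index at and beyond this scale. The expansion matches published segment counts to within 0.7%, where the leading-order law errs by up to 36%.

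## I. Introduction

Searching a sorted array is a basic operation in database systems. A *learned index* [1] replaces the search tree by a model that predicts the rank of a key, and finishes with a short search around the prediction. Several widely used designs, including the FITing-Tree [2] and the PGM-index [3], use a piecewise linear model whose error is at most a tolerance $\varepsilon$. The tolerance controls the cost of the final search, and the number of segments controls the memory. A segmentation with the fewest segments can be computed in one pass [4]. The question is how many segments it has.

Ferragina, Lillo, and Vinciguerra [5] began the probabilistic study of this question. They assumed that the gaps between consecutive keys are i.i.d. and that $\varepsilon$ is large, and showed that a line of fixed slope covers on the order of $\varepsilon^2$ keys. Qin *et al.* [6] pointed out two shortcomings of this analysis. First, a sorted sample from a general density does not have i.i.d. gaps. Second, the analysis does not cover small tolerances. They asked for a theory free of both restrictions, and gave lower bounds of order $\varepsilon^2$ on the number of keys per segment when the *keys* are i.i.d.

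Our goal is to determine the size of the optimal index in this model. We obtain the following results.

- For each fixed $\varepsilon>0$, the number of keys per segment has an almost sure limit $\ell(\varepsilon)$, which is the same for all densities. No smoothness or support condition is needed. We give an exact formula for $\ell(\varepsilon)$. For uniform keys, it determines the expected number of segments to within one segment at every sample size.

- We expand $\ell(\varepsilon)$ up to an error that vanishes as $\varepsilon\to\infty$. The leading coefficient is the Brownian constant studied in [7]. The first correction replaces $\varepsilon$ by $\varepsilon+2/3$, and the remaining constant is $(\pi^2-3)/54$.

- When $\varepsilon$ grows with $n$, there is a transition at $\varepsilon\asymp n^{1/3}$. Below this scale, sampling noise ends the segments. Above it, the curvature of the distribution function ends them. We find the limiting size below, at, and above this scale.

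Section II reviews earlier work, and Section III sets up the problem. Section IV states the results, and Section V proves the exact formula. Section VI compares the theory with published measurements. The longer arguments are in the appendices.

## II. Related Work

For i.i.d. gaps with mean $\mu$ and variance $\sigma^2$, it was shown in [5] that a fixed-slope segment covers asymptotically $(\mu\varepsilon/\sigma)^2$ keys. This model was used in [8] to study the height of the PGM-index. Query times for i.i.d. keys were studied in [9], and lower bounds for learned indexes in [10]. The bounds of [6] also come from a fixed slope, so they do not identify the performance of the optimal segmentation.

The problem is related to free-knot spline approximation. Creutzig, Müller-Gronbach, and Ritter [11] expressed the optimal uniform error for the Wiener process through the mean time for which one polynomial can follow the path. For a smooth deterministic function, the number of linear pieces is governed by the integral of the square root of the absolute second derivative [12]. Theorem 3 below connects these two regimes.

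The closest studies are [7] and [13]. Chen [7] evaluated moment constants for the affine approximation of Brownian motion by integrating over the slope of the line. Chen and Zhang [13] gave a stochastic analysis of piecewise linear indexes that also treats upper layers and routing. We claim no novelty for the leading constant $\kappa$ in (7), or for the leading-order law at large tolerance. Our Lemma 2 is a discrete counterpart of the slope integration in [7]. To our knowledge, the exact formula at finite tolerance, its validity for all densities, the two correction terms, and the crossover law are new.

## III. Model and Problem Formulation

### A. Feasible Blocks

Let $x_0<x_1<\cdots$ be sorted keys. A *block* is a set of consecutive indices. A block $I$ is *feasible* if there are real numbers $\alpha,\beta$ such that
$$|\alpha x_i+\beta-i|\le\varepsilon,\qquad i\in I. \tag{1}$$
Feasibility is inherited by sub-blocks. It is unchanged by increasing affine maps of the keys and by shifts of the ranks.

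For a sequence $x$ and indices $i<j<k$, define
$$d_{ijk}(x)=x_j-x_i-\frac{j-i}{k-i}(x_k-x_i).$$
By Helly's theorem in the $(\alpha,\beta)$-plane, a block is feasible if and only if all its triples satisfy
$$|d_{ijk}(x)|\le 2\varepsilon\,\frac{x_k-x_i}{k-i}. \tag{2}$$
This inequality is automatic when $k-i\le2\varepsilon$.

### B. Optimal Segmentation

Let $N$ be the least number of feasible blocks that partition a finite list of keys. The lines of different blocks need not meet. Since feasibility is inherited by sub-blocks, the greedy rule, which extends each block as far as possible, attains $N$. If the list is cut into $\nu$ consecutive parts with optimal counts $N_1,\dots,N_\nu$, then
$$\sum_{b=1}^\nu N_b-(\nu-1)\le N\le\sum_{b=1}^\nu N_b. \tag{3}$$

### C. Random Keys

Let $X_1,\dots,X_n$ be i.i.d. with density $f$, and let $N=N(n,\varepsilon)$ be the optimal count for the sorted sample. Our problem is to find the behavior of $N$ as $n\to\infty$.

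Let $S_0=0$, and let $S_1<S_2<\cdots$ be the points of a unit-rate Poisson process. If $Q$ is the quantile function of $f$, the sorted sample has the same law as
$$\big(Q(S_i/S_{n+1})\big)_{1\le i\le n}. \tag{4}$$
Throughout, we write $h=2\varepsilon$ and $H=2\varepsilon+1$.

## IV. Size of the Optimal Index

### A. Fixed Tolerance

For a parameter $m>0$ and $x\ge0$, define
$$w(x)=\sum_{k=0}^{\lfloor x\rfloor}\frac{[-m(x-k)]^k}{k!}e^{m(x-k)},\qquad
R(x)=\sum_{k=0}^{\lfloor x\rfloor}(x-k)\frac{[-m(x-k)]^k}{k!}e^{m(x-k)}. \tag{5}$$
Let $\bar w(x)=\int_0^xw(y)\,dy$ and $V(x)=\bar w(x)+1/m$. We set $w=\bar w=0$ on the negative half-line.

**Theorem 1.** *For every $\varepsilon>0$ and every density $f$, we have $n/N\to\ell(\varepsilon)$ almost surely, where*
$$\ell(\varepsilon)=1+\int_0^\infty R(H)\left[1-\frac{V(H)\,w'(H)}{w(H)^2}\right]^2dm. \tag{6}$$
*If $f$ is uniform on an interval, then $n/\ell(\varepsilon)\le\mathbb E[N]\le n/\ell(\varepsilon)+1$ for every $n$.*

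*Proof.* See Section V. ∎

According to Theorem 1, at a fixed tolerance no density is asymptotically easier to index than another. The integrand in (6) is elementary. For example,
$$\ell(1/2)=1+\int_0^\infty\frac{(2-me^{-m})(2e^m-m-1)^2}{(e^m-m)^4}\,dm\approx4.89.$$

### B. Large Tolerance

Let
$$\kappa=\frac{40\zeta(3)}{\pi^2}-\frac43=3.5384\ldots \tag{7}$$

**Theorem 2.** *As $\varepsilon\to\infty$,*
$$\ell(\varepsilon)=\kappa\Big(\varepsilon+\frac23\Big)^2+\frac{\pi^2-3}{54}+O(1/\varepsilon). \tag{8}$$

*Proof.* See Appendix D. ∎

The shift $2/3$ has a natural interpretation. The walk $S_i-i$ overshoots a distant upper boundary by $1$ on average, and a distant lower boundary by $1/3$. In the spirit of Siegmund's corrected diffusion approximation [14], a strip of width $2\varepsilon$ therefore acts like a Brownian strip of width $2\varepsilon+4/3$. The proof does not rely on this interpretation.

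### C. Tolerance Growing with the Number of Keys

Let $W$ be a standard Wiener process, and define
$$\Lambda(\gamma)=\int_0^\infty\Pr\Big[\inf_{a,b}\sup_{s\le t}\big|W_s+\tfrac12\gamma s^2-as-b\big|\le1\Big]dt. \tag{9}$$
This is the mean time for which one line can follow a Wiener process with parabolic drift.

**Theorem 3.** *Suppose that $f$ is positive and continuously differentiable on a compact interval, and vanishes outside it. Let $\varepsilon\to\infty$ with $\varepsilon/n\to0$. Then the following limits hold in probability.*

*(a) If $\varepsilon^3/n\to0$, then $\varepsilon^2N/n\to1/\kappa$.*

*(b) If $\varepsilon^3/n\to\theta\in(0,\infty)$, then*
$$\frac{\varepsilon^2N}{n}\to\int\frac{f(x)}{\Lambda\big(\theta f'(x)/f(x)^2\big)}\,dx.$$

*(c) If $\varepsilon^3/n\to\infty$, then*
$$\sqrt{\frac\varepsilon n}\,N\to\frac14\int\sqrt{|f'(x)|}\,dx.$$

*The function $\Lambda$ is continuous, even, and strictly decreasing in $|\gamma|$, and $\Lambda(0)=\kappa$.*

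*Proof.* See Appendix E. ∎

Hence, for every nonconstant $f$ in this class, the distribution-free law fails once $\varepsilon$ reaches the order of $n^{1/3}$. Below this scale, doubling a large tolerance divides the number of segments by about $4$. Above it, doubling the tolerance divides it only by about $\sqrt2$.

## V. Proof of Theorem 1

The proof has four steps. We first reduce the problem for uniform keys to a single segment. We then decompose that segment at the two keys that determine its steepest feasible line. This leaves two exit problems, which we solve exactly. Finally, we pass to an arbitrary density.

### A. Reduction to One Segment

Consider a sequence with i.i.d. gaps. Call a property of blocks *regular* if it holds for singletons, is inherited by sub-blocks, is a shift-invariant function of the gaps inside the block, and fails with positive probability for some block. Let $L$ be the size of the longest block that starts at index $0$ and has the property. Let $N_M$ be the least number of such blocks that partition $M$ consecutive indices.

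**Lemma 1.** *For a regular property and integers $a,b\ge0$,*
$$\Pr[L>a+b]\le\Pr[L>a]\Pr[L>b]. \tag{10}$$
*Moreover,*
$$\frac{M}{\mathbb E[L]}\le\mathbb E[N_M]\le\frac{M}{\mathbb E[L]}+1,\qquad \mathbb E[N_M^2]\le2\,\mathbb E[N_M]^2.$$
*Finally, $N_M\mathbb E[L]/M\to1$ in probability whenever $M/\mathbb E[L]\to\infty$, even if the property varies with $M$.*

*Proof.* See Appendix A. ∎

By (4), uniform keys are an affine image of Poisson points. By (2), feasibility is a regular property of these points. The statement about uniform keys in Theorem 1 therefore follows once we show that $\mathbb E[L]$, for the keys $x_i=S_i$, equals the right side of (6).

### B. Decomposition at the Steepest Feasible Line

For $m>0$, let
$$C(m)=\sum_{j\ge0}\Pr\big[-h\le S_l/m-l\le0\text{ for }1\le l\le j\big].$$
This is the mean exit time from $[-h,0]$ of a random walk started at $0$. Let $m_k=S_k/(k+h)$.

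**Lemma 2.** *We have*
$$\mathbb E[L]=1+\sum_{k\ge1}\mathbb E\Big[C(m_k)^2\,;\ 0\le S_l/m_k-l\le h\text{ for }1\le l<k\Big]. \tag{11}$$

*Proof.* Fix $n\ge1$ and consider the block $\{0,\dots,n\}$. Call a slope $\alpha$ *usable* if (1) holds for some $\beta$. This means that
$$\frac{j-i-h}{S_j-S_i}\le\alpha\le\alpha_{ij}:=\frac{j-i+h}{S_j-S_i}\qquad\text{for all }0\le i<j\le n.$$
The numbers $\alpha_{ij}$ are almost surely distinct. If the block is feasible, then the smallest of them is usable and the others are not. If it is infeasible, none is usable. Hence
$$\mathbf 1\{L>n\}=\sum_{0\le i<j\le n}\mathbf 1\{\alpha_{ij}\text{ is usable}\}\quad\text{almost surely}. \tag{12}$$

Put $Z_l=\alpha_{ij}S_l-l$, so that $Z_j-Z_i=h$. The slope $\alpha_{ij}$ is usable if and only if $Z_i\le Z_l\le Z_j$ for all $0\le l\le n$.

Condition on the gaps between indices $i$ and $j$, which determine $\alpha_{ij}$. For $l>j$, the requirement is $Z_l-Z_j\in[-h,0]$. For $l<i$, it is $Z_i-Z_l\in[-h,0]$. Reading the earlier gaps backward, we see that these requirements concern two independent copies of the walk in the definition of $C(1/\alpha_{ij})$. The copies run for $n-j$ and $i$ steps, respectively.

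Now take expectations in (12) and sum over $n-j\ge0$, $i\ge0$, and $k=j-i\ge1$. The first two sums give the factor $C(m_k)^2$. Adding $\Pr[L>0]=1$ yields (11). ∎

### C. Solution of the Exit Problems

**Lemma 3.** *The sum in (11) equals $\int_0^\infty C(m)^2B(m)\,dm$, where*
$$B(m)=\frac{R(H)}{w(H)^2},\qquad C(m)=w(H)-\frac{V(H)\,w'(H)}{w(H)}. \tag{13}$$

*Proof.* See Appendix B. ∎

Lemmas 2 and 3 show that $\mathbb E[L]=\ell(\varepsilon)$.

### D. From Uniform Keys to an Arbitrary Density

**Lemma 4.** *For every density and every fixed $\varepsilon>0$, we have $\mathbb E[N]/n\to1/\ell(\varepsilon)$.*

*Proof.* See Appendix C. ∎

Deleting a key increases $N$ by at most $1$, since we may split its block at that key. Inserting a key increases $N$ by at most $2$, since we may split a block and give the new key its own segment. Replacing one key therefore changes $N$ by at most $3$. The bounded differences inequality [15] gives
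$$\Pr\big[|N-\mathbb E[N]|\ge t\big]\le2e^{-2t^2/(9n)}.$$
Theorem 1 now follows from Lemma 4 and the Borel–Cantelli lemma.

## VI. Numerical Results

Liu *et al.* [8, Table 6] report the segment counts of the PGM-index on $n=10^7$ uniform keys. We compare their measurements for two key ranges with three predictions: the fixed-slope law $n/\varepsilon^2$, the leading-order law $n/(\kappa\varepsilon^2)$, and $n/\ell(\varepsilon)$ computed from the explicit terms of (8). No parameter is fitted.

| $\varepsilon$ | Fixed slope | Leading order | From (8) | Measured, range $10^8$ | Measured, range $10^9$ |
|---|---|---|---|---|---|
| 4 | 625,000 | 176,633 | 129,557 | 129,503 | 129,659 |
| 8 | 156,250 | 44,158 | 37,608 | 37,732 | 37,601 |
| 16 | 39,063 | 11,040 | 10,173 | 10,224 | 10,124 |
| 32 | 9,766 | 2,760 | 2,648 | 2,666 | 2,665 |

The leading-order law overestimates the count by about 36% at $\varepsilon=4$ and 17% at $\varepsilon=8$. The prediction from (8) is within 0.7% of all eight measurements.

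## VII. Conclusion

We have determined the asymptotic size of the optimal piecewise linear index on i.i.d. keys. At a fixed tolerance, it is given by one explicit integral for all densities. For smooth positive densities on a compact interval, we have also found the size for growing tolerances, with a transition at $n^{1/3}$. We have not obtained a closed form for the crossover function $\Lambda$, and Theorem 3 does not cover densities with unbounded support.

## Appendix A: Proof of Lemma 1

The event $L>a+b$ requires the property on both $\{0,\dots,a\}$ and $\{a,\dots,a+b\}$. These blocks involve disjoint sets of gaps, which proves (10). In particular, $L$ has a geometric tail. Summing (10) over $b$, and then over $a$, gives
$$\mathbb E[(L-a)^+]\le\Pr[L>a]\,\mathbb E[L],\qquad \tfrac12\mathbb E[L(L+1)]\le\mathbb E[L]^2. \tag{14}$$

The event $L=k$ depends only on the first $k$ gaps, and the next greedy block starts at index $k$. Hence the greedy block sizes are i.i.d. If $T_j$ denotes their partial sums, then $N_M=\min\{j:T_j\ge M\}$.

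Condition on the last block starting at index $M-1-a$. Its size is then distributed as $L$ given $L>a$. The first inequality in (14) therefore gives
$$M\le\mathbb E[T_{N_M}]\le M-1+\mathbb E[L].$$
Wald's identity yields the bounds on $\mathbb E[N_M]$.

Since $\{N_M>j\}=\{T_j<M\}$, the variable $N_M$ also satisfies (10). The second inequality in (14) thus holds for $N_M$ as well. Finally, (14) gives $\operatorname{Var}(L)\le\mathbb E[L]^2$, and Chebyshev's inequality applied to $T_j$ proves the last assertion. ∎

## Appendix B: Proof of Lemma 3

Let $\Pi$ be a Poisson process of rate $m$, and let $Y_t=Y_0+t-\Pi_t$. This Lévy process has no positive jumps, and its Laplace exponent is
$$\psi(s)=s-m(1-e^{-s}).$$
Expanding in powers of $e^{-s}$ shows that $w$ and $R$ have Laplace transforms $1/\psi$ and $1/\psi^2$. Thus $w$ is the scale function of $Y$, and $R=w*w$. In particular, $w$ is nondecreasing with $w(0)=1$. The identity $s/\psi=1+m(1-e^{-s})/\psi$ gives
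$$w(x)=1+m[\bar w(x)-\bar w(x-1)],\qquad w'(x)=m[w(x)-w(x-1)], \tag{15}$$
for $x\ge0$ and $x>1$, respectively.

Let $T$ and $T^-$ be the first passage times of $Y$ above $H$ and below $0$. We use two standard facts [16, Theorems 8.1 and 8.7]. For $Y_0=x\in[0,H]$:

1. We have $\mathbb E_x[e^{-qT};T<T^-]=w^{(q)}(x)/w^{(q)}(H)$, where $w^{(q)}=\sum_{j\ge0}q^jw^{*(j+1)}$.
2. The expected occupation measure of $Y$ before $\min(T,T^-)$ has density $w(x)w(H-y)/w(H)-w(x-y)$ at $y\in[0,H]$.

*The factor $B$.* The vector $(S_1,\dots,S_k)$ has density $e^{-s_k}$ on $0<s_1<\dots<s_k$. Substitute $m=s_k/(k+h)$ and $t_l=s_l/m$ for $l<k$. Its law becomes
$$(k+h)\,m^{k-1}e^{-m(k+h)}\,dt_1\cdots dt_{k-1}\,dm.$$
The $k$-th term of (11) is therefore $\int_0^\infty C(m)^2(k+h)\Pr[E_k]\,dm$. Here $E_k$ is the event that $\Pi$ has exactly $k-1$ points in $[0,k+h]$, and that these points satisfy $0\le t_l-l\le h$.

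Take $Y_0=0$. Then $t_l-l$ is the position of $Y$ just after its $l$-th jump. Up to a null set, $E_k=\{T=k+h<T^-\}$, and these events partition $\{T<T^-\}$. By Fact 1,
$$\sum_{k\ge1}(k+h)\Pr[E_k]=\mathbb E_0[T;T<T^-]=-\frac{\partial}{\partial q}\frac1{w^{(q)}(H)}\bigg|_{q=0}=\frac{R(H)}{w(H)^2}.$$

*The factor $C$.* Take $Y_0=h$. The walk that defines $C(m)$ is $Y-h$, observed just after each jump. Hence $C(m)-1$ is the expected number of jumps made from positions in $[1,H]$ before $Y$ leaves $[0,H]$. Jumps occur at rate $m$, so Fact 2 gives
$$C(m)=1+m\Big[\frac{w(h)\bar w(h)}{w(H)}-\bar w(h-1)\Big]=w(h)-\frac{\bar w(h)\,w'(H)}{w(H)},$$
where the second equality uses (15). Again by (15),
$$w(h)=w(H)-w'(H)/m,\qquad \bar w(h)=V(H)-w(H)/m.$$
Substituting these proves (13). ∎

## Appendix C: Proof of Lemma 4

Write $X_i=Q(U_i)$ with $U_i$ i.i.d. uniform on $(0,1)$. The monotone function $Q$ has a finite derivative almost everywhere. The distribution function $F$ is differentiable at $Q(u)$ for almost every $u$, because $X_i$ has a density. Since $F(Q(u))=u$, it follows that $0<Q'(u)<\infty$ almost everywhere.

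Fix $K$. Let $N_i^X$ be the optimal count for the $K$ keys $X_{(i)},\dots,X_{(i+K-1)}$. Define $N_i^U$ in the same way, and let $N^X,N^U$ be the counts for the full samples. Apply (3) to windows of $K$ keys and average over the $K$ possible offsets. This gives
$$\Big|N^X-\frac1K\sum_{i=1}^{n-K+1}N_i^X\Big|\le\frac nK+2K, \tag{16}$$
and likewise for $U$.

Let $J$ be uniform on $\{1,\dots,n\}$ and independent of the sample. Then $J\le n-K+1$ with probability tending to one. By (4), the vector $\big(n[U_{(J+l)}-U_{(J)}]\big)_{0\le l<K}$ converges in law to $(S_l)_{0\le l<K}$.

The variable $U_{(J)}$ is uniform on $(0,1)$ for every $n$. Differentiability of $Q$ at this point therefore gives
$$\frac{n[X_{(J+l)}-X_{(J)}]}{Q'(U_{(J)})}=n[U_{(J+l)}-U_{(J)}]+o_P(1),\qquad 0\le l<K.$$
For the limiting Poisson points, each of the finitely many inequalities (2) is an equality with probability zero. Hence $\Pr[N_J^X\ne N_J^U]\to0$.

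Both window counts are at most $K$, so (16) yields
$$\limsup_{n\to\infty}\frac{|\mathbb E[N^X]-\mathbb E[N^U]|}{n}\le\frac2K.$$
Let $K\to\infty$ and use the result for uniform keys. ∎

## Appendix D: Proof of Theorem 2

Let $I(m)$ be the integrand in (6), and let $g(z)=\coth z-1/z$. We substitute $m=z(1+\coth z)$. This maps $\mathbb R$ increasingly onto $(0,\infty)$, with $dm/dz=(1-g)m$. We have $\psi(0)=\psi(2z)=0$, and
$$p:=\psi'(0)=1-m=-z(1+g),\qquad \tilde p:=\psi'(2z)=z(1-g).$$
Also, $\psi''(0)=1-p$ and $\psi''(2z)=1-\tilde p$. Below, $z_0>0$ is a sufficiently small constant, and $c$ denotes positive constants that do not depend on $H$.

*Step 1: Localization.* We treat three ranges of $z$.

*Range $z>z_0$.* Here $m>m_*:=m(z_0)>1$. The walk that defines $C(m)$ has steps at least $-1$ and drift at most $1/m_*-1<0$. Wald's identity gives $C(m)=O(H)$. By (11) and a Chernoff bound, this range contributes at most
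$$O(H^2)\sum_{k\ge1}\Pr[S_k\ge m_*(k+h)]=O(e^{-cH}).$$

*Range $z<-z_0$.* Here $m$ is bounded away from $1$ from below. Since $|1-e^{-s}|\le e^{\delta}|s|$ for $\operatorname{Re}s\ge-\delta$, we can choose $\delta>0$ so that $|\psi(s)|\ge c|s|$ on this half-plane.

The transforms $1/(s\psi)$ and $1/\psi^2$ of $\bar w$ and $R$ are absolutely integrable on vertical lines that avoid their poles. Move their inversion contours to $\operatorname{Re}s=-\delta$, and then use (15). At $x=H$, uniformly in $m$, we obtain
$$w=\frac1p+O(e^{-\delta H}),\qquad \frac{w'}m=O(e^{-\delta H}),\qquad mV=O(H),$$
$$R=\frac{H+1-1/p}{p^2}+O(e^{-\delta H}).$$
Consequently,
$$I(m)=\frac{dA}{dm}+O(e^{-cH}),\qquad\text{where }A=\frac{H+1}{p}-\frac1{2p^2}. \tag{17}$$

*Range $|z|\le z_0$.* At $m=1$, the function $\psi$ has a double zero at $0$. It has no other zero with $\operatorname{Re}s\ge0$, because $|1-e^{-s}|<|s|$ at such points. Its zeros with $\operatorname{Re}s\ge-1$ lie in a bounded set, uniformly for $m$ near $1$. By Rouché's theorem, there is $\delta'>0$ such that, for all small $z$, the only zeros with $\operatorname{Re}s\ge-\delta'$ are $0$ and $2z$.

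Moving the contours as before shows that $w,w',V,R$ at $x=H$ differ by $O(e^{-\delta'H})$ from the following sums of residues, in which $E=e^{2zH}$:
$$\tilde w=\frac1p+\frac E{\tilde p},\qquad \tilde w'=\frac{2zE}{\tilde p},\qquad \tilde V=\frac Hp-\frac m{2p^2}+\frac1m+\frac E{2z\tilde p},$$
$$\tilde R=\frac{H+1-1/p}{p^2}+E\,\frac{H+1-1/\tilde p}{\tilde p^2}.$$
Apart from the term $1/m$, these are contour integrals over $|s|=4z_0$. They are therefore analytic at $z=0$ and are $O(e^{4z_0H})$. Since $w\ge1$, a small enough $z_0$ ensures that
$$I=\tilde I+O(e^{-cH}),\qquad \tilde I=\tilde R\,(\tilde w^2-\tilde V\tilde w')^2/\tilde w^4.$$

*Step 2: The main term.* Put
$$\xi=\operatorname{artanh}g(z),\qquad u=Hz+\xi,\qquad y=e^{2u}=-Ep/\tilde p,$$
$$\beta=z+\frac{2zp}m-\frac g{1+g}-2\xi.$$
Then
$$\tilde w=\frac{1-y}p,\qquad \tilde w^2-\tilde V\tilde w'=\frac{1-y+y(2u+\beta)}{p^2},$$
$$\tilde R=\frac{(H+1-1/p)+ye^{2\xi}(H+1-1/\tilde p)}{p^2}. \tag{18}$$

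Let $G=H+1/3$, $\omega=1/G$, and $z=\omega t$, so that $u=t+\xi-z/3$. Using $1/(1\pm g)=e^{\mp\xi}\cosh\xi$ in (18), we obtain $\tilde I\,dm=G^2F(t,\omega)\,dt$, where
$$F(t,\omega)=\frac{e^{-u}P_1P_2^2P_3}{8t^3\sinh^4u}, \tag{19}$$
$$P_1=(t+\tfrac23z)\cosh(u+\xi)-\cosh\xi\,\sinh(u+2\xi),$$
$$P_2=e^u(2u+\beta)-2\sinh u,\qquad P_3=\frac{me^\xi(1-g)}{(1+g)^2}.$$

Let $a(t,\omega)=\omega^2A$, evaluated at $z=\omega t$, and define
$$\Phi(t,\omega)=F(t,\omega)-\mathbf 1\{t<-1\}\,\partial_ta(t,\omega).$$
At $m=0$ we have $A=G+1/6$. Step 1 therefore gives
$$\ell(\varepsilon)=\frac56-G+G^2\Big[a(-1,\omega)+\int_{|t|\le z_0G}\Phi(t,\omega)\,dt\Big]+O(e^{-cG}). \tag{20}$$

*Step 3: A uniform Taylor expansion.* We claim that, for some constant $z_1>0$ and every real $t$, the function $\Phi(t,\cdot)$ is analytic on $|\omega|\le z_1/(2+|t|)$ and is bounded there by $O\big((1+t^2)e^{-2|t|}\big)$. On this disk, $u=t+O(z_1^3)$. There are three cases.

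- For $t\ge1$, the claim follows directly from (19).

- For $t\le-1$, write $F=\omega^3\tilde I\,dm/dz$ and use (18). The quantities $\omega(H+1)$, $\omega/p$, and $\omega/\tilde p$ are analytic and bounded. Setting $y=0$ produces $\partial_ta$. Hence $\Phi=O(t^2|y|)$.

- For $|t|\le1$, regard $t$ as complex. For small $\omega\ne0$, the only zero of $\sinh u$ in $|t|\le2$ is $t=0$. It is a removable singularity of $F$, because the residue sums are analytic at $z=0$ and $\tilde w=2G\ne0$ there. Formula (19) is analytic in $\omega$ and bounded on $|t|=2$. Cauchy's formula in $t$ proves the claim.

Take $z_0\le z_1/4$. Cauchy's estimates show that the second-order Taylor expansion of $\Phi$ in $\omega$ has remainder $O\big(\omega^3(1+|t|)^5e^{-2|t|}\big)$ on the range of integration in (20). They also show that its Taylor coefficients decay exponentially in $|t|$.

Write $F=\sum_j\omega^jF_j(t)$ and $a=\sum_j\omega^ja_j(t)$. We conclude that
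$$\ell(\varepsilon)=\frac56-G+b_0G^2+b_1G+b_2+O(1/G), \tag{21}$$
where
$$b_j=\lim_{M\to\infty}\Big[a_j(-M)+\int_{-M}^MF_j(t)\,dt\Big].$$

*Step 4: The coefficients.* From $1/p=-1/z+1/3-z/9+O(z^2)$, we get
$$a_0=-\frac1t-\frac1{2t^2},\qquad a_1=\frac13-\frac1{3t},\qquad a_2=\frac1{18}-\frac t9.$$

Let $D_0=t\cosh t-\sinh t$ and $D=te^t-\sinh t$. At fixed $t$, up to terms $O(z^3)$, we have $\xi=z/3$, $u=t$, $\beta=-17z^2/9$, and
$$P_1=D_0\Big(1+\frac{z^2}{18}\Big)+\frac{zt\sinh t}3,\qquad P_2=2D-\frac{17}9z^2e^t,\qquad P_3=1+\frac z3-\frac{z^2}{18}.$$

From now on, write $g=g(t)$, $q=\coth t$, and $r=1/\sinh^2t$. Since $D_0=gt\sinh t$ and $D=(1+g)t\sinh t$, substitution in (19) gives
$$F_0=\tfrac12(q-1)g(1+g)^2,\qquad F_1=\tfrac16t(q-1)(1+g)^3,$$
$$F_2=\tfrac1{18}\big[t^2(q-1)(1+g)^2-17\,tg(1+g)r\big].$$
Using $q'=-r$ and $r'=-2qr$, the symmetrized integrands are
$$F_0(t)+F_0(-t)=\frac d{dt}\Big[-\frac{q^3}3+\frac{3r}{2t}+\frac q{2t^2}-\frac1t\Big]+\frac{5r}{t^2},$$
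$$F_1(t)+F_1(-t)=\frac13\frac d{dt}\Big[-tr+2q-\frac1t\Big],$$
$$F_2(t)+F_2(-t)=\frac{t^2r-1}9-\frac{17}{18}\frac d{dt}\big[q-tr\big].$$

The first of these functions is even, analytic for $|\operatorname{Im}t|<\pi$, and $O(|t|^{-2})$ at infinity. Its integral over $(0,\infty)$ is thus half its integral over $\mathbb R+i$. On that line, the derivative term contributes $-2/3$. The residues at $t=i\pi k$ give
$$\int_{\mathbb R+i}\frac r{t^2}\,dt=2\pi i\sum_{k\ge1}\frac{-2}{(i\pi k)^3}=\frac{4\zeta(3)}{\pi^2}.$$
Hence $b_0=10\zeta(3)/\pi^2-1/3=\kappa/4$.

The second identity gives $b_1=1/3+2/3=1$. The third identity, together with $\int_0^\infty t^2r\,dt=\pi^2/6$, gives
$$b_2=\frac1{18}+\frac{\pi^2}{54}-\frac{17}{18}.$$
Substituting these values and $G=2(\varepsilon+2/3)$ in (21) proves (8). ∎

## Appendix E: Proof of Theorem 3

Let $\varepsilon^3/n\to\theta\in[0,\infty]$. Put $\lambda=\varepsilon^2$ if $\theta<\infty$, and $\lambda=\sqrt{n\varepsilon}$ if $\theta=\infty$. In both cases,
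$$\varepsilon=o(\lambda),\qquad\lambda=O(\varepsilon^2),\qquad\lambda=o(n),\qquad\lambda^2/n=O(\varepsilon). \tag{22}$$

Call a real sequence *$\rho$-flat* on a block if it stays within $\rho\varepsilon$ of an affine function of the index. By Helly's theorem, this holds if and only if $|d_{ijk}|\le2\rho\varepsilon$ for all triples in the block.

For $a\in\mathbb R$, consider the sequence
$$\zeta_i=S_i-i+\frac{ai^2}{2n}.$$
A shift of the index changes the quadratic term by an affine function, so $\rho$-flatness of $\zeta$ is a regular property. Let $\mu_n(\rho,a)$ be the corresponding value of $\mathbb E[L]$.

**Lemma 5.** *For fixed $\rho>0$, uniformly for $a$ in compact sets,*
$$\frac{\lambda}{\mu_n(\rho,a)}\to\Gamma(\rho,a):=\begin{cases}\big[\rho^2\Lambda(\theta a\rho^3)\big]^{-1},&\theta<\infty,\\[2pt] \tfrac14\sqrt{|a|/\rho},&\theta=\infty.\end{cases}$$
*Moreover, $\Lambda$ is finite, positive, and continuous.*

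*Proof.* Let $a_n\to a$, and interpolate $\zeta$ linearly. By Donsker's theorem, $\zeta_{\lambda t}/\varepsilon$ converges in law on compact intervals. The limit is $W_t+\theta at^2/2$ if $\theta<\infty$, and $at^2/2$ if $\theta=\infty$.

The error $e_t$ of the best uniform affine approximation on $[0,t]$ is a Lipschitz function of the path. Hence $\Pr[L>\lambda t]\to\Pr[e_t\le\rho]$ whenever the limiting error has no atom at $\rho$.

This condition holds for all but countably many $t$. If $\theta=\infty$, it holds because $e_t=|a|t^2/16$. If $\theta<\infty$, the Cameron–Martin theorem reduces the question to $a=0$, where $e_t$ has the law of $\sqrt t\,e_1$.

Unless $\theta=\infty$ and $a=0$, the limiting probability is less than one for some such $t$. Then (10) gives a uniform exponential tail for $L/\lambda$. We may therefore integrate over $t$, and Brownian scaling gives the stated limit. In the exceptional case, $L/\lambda\to\infty$ in probability, so the limit is $0$.

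The same tail bound shows that $\Lambda$ is finite, and it is positive by path continuity. Convergence along every sequence $a_n\to a$ implies local uniformity and continuity of the limit. ∎

*Step 1: Local comparison.* Fix $K\ge1$ and $\eta\in(0,1)$. Split the keys into $\nu=\lfloor n/(K\lambda)\rfloor$ consecutive groups whose sizes differ by at most one. Each group has size $M\sim K\lambda$. We use representation (4). By assumption, $Q$ is twice continuously differentiable on $[0,1]$ and $Q'>0$. Let
$$\chi=Q''/Q'=-(f'/f^2)\circ Q.$$

Suppose that group $b$ starts at index $i_b$. For $0\le i<M$, define
$$\hat S_i=S_{i_b+i}-S_{i_b},\qquad a_b=\chi(i_b/n),\qquad \zeta_i=\hat S_i-i+\frac{a_bi^2}{2n},$$
$$y_i=\frac{S_{n+1}\,[X_{(i_b+i)}-X_{(i_b)}]}{Q'(S_{i_b}/S_{n+1})}.$$
The sequence $y$ is an increasing affine image of the keys in the group.

Let $\mathcal G$ be the event that $\max_{i\le n+1}|S_i-i|\le n^{2/3}$. Its probability tends to one. Let $\mathcal A_b$ be the event that
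$$|\hat S_k-\hat S_i-(k-i)|\le\max(k-i,\varepsilon)^{3/4}\qquad\text{for all }0\le i<k<M.$$
Bernstein's inequality gives $\Pr[\mathcal A_b^c]\le2M^2e^{-c\sqrt\varepsilon}$. By (22), $M\Pr[\mathcal A_b^c]\to0$ uniformly in $b$.

On $\mathcal G\cap\mathcal A_b$, Taylor's theorem and the uniform continuity of $Q''$ give, uniformly in $b$ and $i$,
$$y_i=\hat S_i+\frac{a_bi^2}{2n}+o\Big(\frac{M^2}n\Big)=i+\zeta_i+o(\varepsilon).$$
Thus $d_{ijk}(y)=d_{ijk}(\zeta)+o(\varepsilon)$ for every triple. There are two cases.

- If $k-i>2\varepsilon$, then $(y_k-y_i)/(k-i)=1+o(1)$.
- If $k-i\le2\varepsilon$, then (2) holds automatically, and $d_{ijk}(\zeta)=o(\varepsilon)$.

It follows from (2) that, for large $n$, every $(1-\eta)$-flat block of $\zeta$ is feasible, and every feasible block is $(1+\eta)$-flat.

Let $N_b$ be the optimal count for the group. Let $N_b^\pm$ be the least number of $(1\pm\eta)$-flat blocks that partition it. We have shown that
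$$N_b^+\le N_b\le N_b^-\qquad\text{on }\mathcal G\cap\mathcal A_b. \tag{23}$$

*Step 2: Summation.* For each sign, the variables $N_b^\pm$ are independent. By Lemmas 1 and 5, their second moments are uniformly bounded, and
$$K\Gamma(1\pm\eta,a_b)-o(1)\le\mathbb E[N_b^\pm]\le K\Gamma(1\pm\eta,a_b)+1+o(1).$$
All the counts are at most $M$. The groups on which $\mathcal A_b$ fails therefore contribute $o(\nu)$ in expectation.

Since $\nu\to\infty$, we can combine (3), (23), and Chebyshev's inequality to obtain
$$\int_0^1\Gamma(1+\eta,\chi(u))\,du-\frac1K-o_P(1)\le\frac{\lambda N}n\le\int_0^1\Gamma(1-\eta,\chi(u))\,du+\frac1K+o_P(1).$$
Let $K\to\infty$ and $\eta\to0$, and substitute $x=Q(u)$. The function $\Lambda$ is even by the symmetry of $W$. This proves (b) and (c), and proves (a) with $\Lambda(0)$ in place of $\kappa$.

*Step 3: Properties of $\Lambda$.* Take uniform keys and $\theta=0$. Lemma 1 and Theorem 2 give $\varepsilon^2N/n\to1/\kappa$ in probability. Hence $\Lambda(0)=\kappa$.

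For fixed $t>0$, the paths that lie within distance $1$ of an affine function on $[0,t]$ form a symmetric convex set. By Anderson's inequality [17], the probability in (9) is nonincreasing in $|\gamma|$. By the Cameron–Martin formula, it is real analytic in $\gamma$. It is positive at $\gamma=0$ and tends to zero as $|\gamma|\to\infty$, so it is strictly decreasing in $|\gamma|$. Integrating over $t$ gives the same conclusion for $\Lambda$. ∎
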